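\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title[Realizing sparse chain complexes]{Realizing sparse chain complexes\\ with bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman-Hastings realized every sparse integer chain complex with three terms in a manifold of bounded geometry. We determine how many terms a realization theorem of this kind can allow. For a prime $p$, every sparse integer complex with at most $2p-1$ terms is sparsely equivalent, modulo $p$, to the chain complex of a simplicial pair of bounded degree. With $2p$ terms this fails: we construct complexes for which any simplicial model has polynomially large weight or dimension.

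In particular, there are four-term LDPC complexes over $\F_2$ which have sparse integral lifts but come from no space of bounded geometry. The obstruction is the first Steenrod power.
\end{abstract}

\maketitle

\section{Introduction}

Quantum low-density parity-check (LDPC) codes were turned into manifolds by Freedman-Hastings in \cite{FH}. Such a code is a chain complex over $\F_2$ with three terms and sparse boundary matrices. Given a sparse lift of the complex to $\Z$, they attach handles according to the lifted matrices and obtain a closed $11$-manifold of bounded geometry. This reverses the familiar passage from cellulated manifolds to codes, and it gave the first examples of power law $\Z/2$ systolic freedom.

Three terms define a code, but longer complexes are in constant use. Further terms record the metachecks of single-shot error correction \cite{Cam}, and the locally testable codes of \cite{DLV} are cut out of longer complexes built from sheaves. One would like to know whether these can also be replaced by spaces. That is, does every sparse integer chain complex come from a space of bounded geometry, at least modulo $p$? As far as we know this was open already for four terms and $p=2$.

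In this paper we answer the question for every prime and every number of terms. The answer is yes for at most $2p-1$ terms, and no from $2p$ terms on. So for binary codes the three terms of \cite{FH} cannot be improved, while for codes over $\F_3$ one can have five terms but not six. Whether a sparse complex over $\F_p$ has a sparse lift to $\Z$ is a separate issue, and all of our complexes come with one.

\subsection{Steenrod operations and realization}

The chain complex of a space carries a diagonal which is cyclically symmetric up to coherent homotopy, and this diagonal gives the Steenrod powers \cite{SE}. An abstract chain complex has no preferred diagonal. Carlsson \cite{Car} used Steenrod operations to show that certain group representations are not realized by Moore spaces, and Nikolaus-Scholze \cite[\textsection III.1]{NS} used them to show that the Tate diagonal has no analogue for chain complexes. We use the same mechanism, in the form of an explicit finite diagram of abelian groups. The number $2p-1$ is familiar in this setting as the first positive degree in which the Mac Lane cohomology of $\Z$ with coefficients in $\Z/p$ is non-zero \cite{FP}.

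\subsection{Forcing locality}

Obstructions of this kind need some naturality to work with, and our problem has none. Every finite complex over $\F_p$ is equivalent to the reduced chain complex of a wedge of spheres, up to a shift. We only ask that the equivalence should be sparse, and a sparse map may connect any two basis vectors, however far apart they are.

The main new step is to make sparsity imply naturality. We place a diagram over a poset, and over each element of the poset we encode a different tensor factor with an error-correcting code. The code has the property that each message symbol can be read in a great many disjoint ways. If we read a random symbol in a random way, then with high probability we see no matrix entry of a sparse map between unrelated parts of the poset. The code is the subcube code of Ishai-Kushilevitz-Ostrovsky-Sahai \cite{IKOS}, and the property is a form of the smoothness of Katz-Trevisan \cite{KT}.

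\subsection{Plan of the paper}

In Section \ref{sec:examples} we say what it means for a complex to have a simplicial \emph{model}, and we construct our examples $C(L)$. The definition is generous: it asks only that the complex be a homotopy retract of a simplicial chain complex, shifted by some degree $k$, by maps with at most $b$ non-zero entries in each column. We call $k$ the \emph{shift} and $b$ the \emph{weight}.

Section \ref{sec:diagonal} contains the obstruction for diagrams. Section \ref{sec:lower} combines it with the random decoding argument to prove the following.

\medskip

{\bf Theorem \ref{thm:lower}.}\,\, {\sl For every prime $p$ there are $w,\varepsilon>0$ and $w$-sparse integer complexes with $2p$ terms, of arbitrarily large rank $N$, such that every model of their reduction modulo $p$ satisfies $b^2(k+2p)^{2p-1}\geq N^{\varepsilon}$.}

\medskip

In Section \ref{sec:short} we prove that shorter complexes can be realized. This is a more routine matter of attaching cells. For $p=2$ it is a simplicial version of the theorem of \cite{FH}.

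\medskip

{\bf Theorem \ref{thm:short}.}\,\, {\sl Every $w$-sparse integer complex with at most $2p-1$ terms has, modulo $p$, a model whose weight and vertex degrees are bounded in terms of $p$ and $w$.}

\section{Models and examples}\label{sec:examples}

We fix a prime $p$ and write $\F=\F_p$ and $n=2p-1$. Subsection \ref{subsec:models} defines models and compares them with handle decompositions. Subsections \ref{subsec:diagram} and \ref{subsec:code} give the two ingredients of our examples, and Subsection \ref{subsec:complexes} puts them together.

\subsection{Simplicial models}\label{subsec:models}

A \emph{based complex} is a free chain complex of finite total rank with a chosen basis in each degree. It \emph{has $m$ terms} if it is concentrated in degrees $0,\ldots,m-1$. A based complex over $\Z$ is \emph{$w$-sparse} if, in every row and column of its boundary matrices, the absolute values of the entries sum to at most $w$.

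The \emph{weight} of a map between based vector spaces is the largest number of non-zero entries in a column of its matrix. Simplicial chains have coefficients in $\F$ unless we say otherwise, and $C_*(X,A)$ is based by the simplices of $X$ which are not in $A$.

\begin{definition}\label{def:model}
Let $C$ be a based complex over $\F$ in non-negative degrees. A \emph{model} of $C$ consists of a finite simplicial pair $(X,A)$, an integer $k\geq 0$ called the \emph{shift}, chain maps
\[
f\colon C_*\to C_{*+k}(X,A),\qquad g\colon C_{*+k}(X,A)\to C_*,
\]
and a chain homotopy $\theta$ with $gf=\id+\partial\theta+\theta\partial$. The \emph{weight} of the model is the least $b\geq 1$ which bounds the weights of $f$, $g$ and $\theta$.

A family of complexes is \emph{geometric} if its members have models whose weights and vertex degrees are uniformly bounded.
\end{definition}

To produce models we use labels. Let $Q$ be a finite poset and suppose that our basis vectors are labelled by elements of $Q$. A linear map is \emph{filtered} if it sends each basis vector with label $x$ to a combination of basis vectors with labels $\leq x$. If the differential of a complex is filtered, the basis vectors with label $x$ span a subquotient complex, which we call the \emph{piece} at $x$. For a simplicial complex with filtered differential, $X_{\leq x}$ and $X_{<x}$ denote the subcomplexes of simplices with labels $\leq x$ and $<x$.

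\begin{lemma}\label{lem:filtered}
Let $f$ be a filtered chain map between complexes over $\F$ with filtered differentials. If $f$ induces a homology isomorphism on every piece, then it has a homotopy inverse which is filtered, with filtered homotopies.
\end{lemma}

\begin{proof}
The pieces of the mapping cone of $f$ are acyclic. Let $s_0$ be the direct sum of contractions of these pieces. Then $\partial s_0+s_0\partial=\id+\eta$, where $\eta$ commutes with $\partial$ and strictly lowers labels. So $\eta$ is nilpotent, and $s_0(\id+\eta)^{-1}$ is a filtered contraction of the cone. Up to sign, its blocks give the inverse and the homotopies.
\end{proof}

\begin{example}\label{ex:handles}
Let $X$ be a triangulated manifold with a handle decomposition by subcomplexes. Assume that the handles are attached in order of index and that handles of equal index are disjoint. Let $Q$ be the set of handles, with the order generated by $y<x$ whenever $y$ meets $x$ and has smaller index. Label each simplex by the handle of least index which contains it. We say that the decomposition has \emph{complexity at most $b$} if every $X_{\leq x}$ has at most $b$ simplices.

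The handle chain complex $C$ then has a model of weight at most $b$ and shift $0$. Indeed, we can define a filtered chain map $f\colon C\to C_*(X)$ by induction on the index. Choose a chain $z$ in the handle $x$ which represents its core. By the definition of the handle differential, $\partial z$ is homologous to $f(\partial x)$ in $X_{<x}$. So we can add a chain of $X_{<x}$ to $z$ to obtain $f(x)$. Now apply Lemma \ref{lem:filtered}. The same argument applies to triangulated CW complexes.
\end{example}

A code usually occupies only part of a longer complex. A \emph{window} of $C'$ is a complex $C'_{j+m}\to\cdots\to C'_j$ with $m\geq 1$, regraded to start in degree $0$.

\begin{lemma}\label{lem:window}
Suppose that $C'$ has a model of weight $b$ and shift $k$, and that its differential has weight at most $w$. Then a window starting in degree $j\geq 0$ has a model of weight at most $b+w$ and shift $k+j$.
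\end{lemma}

\begin{proof}
Pass to the $(k+j+m)$-skeleton of the pair, and add the $(k+j-1)$-skeleton of $X$ to $A$. The maps of the model restrict to the window. The homotopy equation loses its term $\theta\partial$ in the bottom degree and its term $\partial\theta$ in the top degree.

To repair this, add a disjoint pair $(\sigma,\partial\sigma)$ of dimension $k+j$ for each basis vector of $C'_{j-1}$, and one of dimension $k+j+m$ for each basis vector of $C'_{j+m+1}$. Give $f$ the new components $\partial\colon C'_j\to C'_{j-1}$ and $\theta\colon C'_{j+m}\to C'_{j+m+1}$. Give $g$ the new components $-\theta\colon C'_{j-1}\to C'_j$ and $-\partial\colon C'_{j+m+1}\to C'_{j+m}$. These are still chain maps, and the homotopy equation now holds.
\end{proof}

\subsection{A diagram built from $\CP^p$}\label{subsec:diagram}

Fix a triangulation $Y$ of $\CP^p$, an order on its vertices, and an integral simplicial $2$-cocycle $\xi$ with $\langle\xi^p,[Y]\rangle=1$. Let $\Sigma$ be the full simplex on the vertices of $Y$. Note that $\Sigma$ has more than $2p$ vertices.

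\begin{definition}\label{def:diagram}
The poset $P$ consists of the non-empty faces of $\Sigma$ and one further element $*$. We put $\sigma\leq\tau$ if $\tau$ is a face of $\sigma$, and $*<\sigma$ if $\sigma$ belongs to $Y$.

The functor $M$ from $P$ to free abelian groups is given by
\[
M(*)=\Z,\qquad M(\sigma)=Z^2(\sigma;\Z),
\]
the latter being the group of simplicial $2$-cocycles on $\sigma$. The maps $M(\sigma)\to M(\tau)$ are restrictions, and $M(*)\to M(\sigma)$ sends $1$ to $\xi|_\sigma$.
\end{definition}

We fix a basis of each $M(x)$ and write $M_{xy}\colon M(x)\to M(y)$ for the structure maps. The cochain complex of a simplex is split, so $M(\sigma)\otimes\F=Z^2(\sigma;\F)$.

\subsection{A code with many decoders}\label{subsec:code}

Let $q=6p$ and $L\geq 1$. Write $[q]=\{1,\ldots,q\}$ and $[q]_0=\{0,\ldots,q\}$. For $0\leq l\leq L$, \emph{layer} $l$ is the set of words $[q]_0^l\times[q]^{L-l}$. Let $E_0$ be the free abelian group on the disjoint union of the layers. We think of its elements as collections of functions $a_l$, one on each layer.

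For each word $z$ in a layer $l\geq 1$ we impose a constraint. If $z_l\neq 0$ it is
\[
a_l(z)-a_{l-1}(z)=0,
\]
and if $z_l=0$ it is
\[
a_l(z)+\sum_{j\in[q]}a_{l-1}(z_1,\ldots,z_{l-1},j,z_{l+1},\ldots,z_L)=0.
\]
Let $E_{-1}$ be free on the constraints, and let $\partial\colon E_0\to E_{-1}$ record their left-hand sides. This is a $(q+1)$-sparse complex $E$ with
\begin{equation}\label{eq:rankE}
\rk E\leq 2(L+1)(q+1)^L.
\end{equation}
Let $\Pi$ be the free abelian group on $[q]^L$, placed in degree $0$, and let $\pi\colon E\to\Pi$ be restriction to layer $0$. The constraints can be solved one layer at a time. So $\partial$ is onto and $\pi$ maps $\ker\partial$ isomorphically to $\Pi$.

For a word $\iota\in[q]^L$, let $c_\iota\in\ker\partial$ be the element with $\pi(c_\iota)=\iota$. Let $\iota^*$ be the coordinate of $\Pi$ dual to $\iota$, and put $\delta_\iota=\iota^*\pi$.

\begin{lemma}\label{lem:decoders}
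For each $\iota\in[q]^L$ and $S\subset\{1,\ldots,L\}$ there are functionals $v_{\iota,S}$ on $E_0$ and $h_{\iota,S}$ on $E_{-1}$ with
\[
v_{\iota,S}-\delta_\iota=h_{\iota,S}\,\partial.
\]
For fixed $\iota$, the $2^L$ functionals $v_{\iota,S}$ have pairwise disjoint supports.
\end{lemma}

\begin{proof}
Define
\[
v_{\iota,S}(a)=(-1)^{|S|}\sum_z a_L(z),
\]
where $z$ runs over the words of layer $L$ which differ from $\iota$ in exactly the places in $S$. The supports are clearly disjoint.

Write $e_0,\ldots,e_q$ for the basis of $\Z^{[q]_0}$. For $\kappa\in[q]^L$, the last layer of $c_\kappa$ is $\bigotimes_l(e_{\kappa_l}-e_0)$. The functional $v_{\iota,S}$ is also a tensor product, with factors $e_{\iota_l}^*$ for $l\notin S$ and $-\sum_{j\neq\iota_l}e_j^*$ for $l\in S$. Either factor takes the value $1$ on $e_{\kappa_l}-e_0$ if $\kappa_l=\iota_l$, and $0$ otherwise. So $v_{\iota,S}-\delta_\iota$ vanishes on $\ker\partial$, and it factors through the surjection $\partial$.
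\end{proof}

\subsection{The complexes $C(L)$}\label{subsec:complexes}

A \emph{flag} is a sequence $s=(x_0<\cdots<x_i)$ in $P$ with $0\leq i\leq n$. For $i\geq 1$, we write $d_js$ for the flag obtained by omitting $x_j$. Fix a total order on $P$ which refines its partial order, and use it to order the factors in
\[
E_s=\bigotimes_{x\in P}E^{(x)},\qquad
E^{(x)}=\begin{cases}E&\text{if }x\in s,\\ \Pi&\text{if }x\notin s.\end{cases}
\]
Applying $\pi$ to the factor at $x_j$ gives a chain map $\pi_j\colon E_s\to E_{d_js}$.

\begin{definition}\label{def:CL}
Consider $\bigoplus_s M(x_0)\otimes E_s$, and write $(s,m,e)$ for the element $m\otimes e$ of the summand of $s=(x_0<\cdots<x_i)$. Give this element degree $i+|e|$ and boundary
\begin{align*}
\partial(s,m,e)={}&(d_0s,M_{x_0x_1}m,\pi_0e)+\sum_{j=1}^i(-1)^j(d_js,m,\pi_je)\\
&+(-1)^i(s,m,\partial e),
\end{align*}
where only the last term appears if $i=0$. We let $C(L)$ be the quotient of this complex by its terms of negative degree.
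\end{definition}

As $|e|\leq 0$, the complex $C(L)$ has $2p$ terms. It is based by the triples in which $m$ is a basis vector and $e$ is a tensor product of basis vectors. The poset $P$ and the matrices $M_{xy}$ do not depend on $L$, and $E$ and $\pi$ are uniformly sparse. So $C(L)$ is $w$-sparse for some $w$ which depends only on $p$.

Let $N_L$ be the rank of $C(L)$, and let $a_p=\sum_s\rk M(x_0)$. We have $(1+1/q)^{2p}\leq e^{1/3}<\sqrt 2$, so (\ref{eq:rankE}) gives
\begin{equation}\label{eq:rank}
q^{L|P|}\leq N_L\leq a_p\,(2L+2)^{2p}\,2^{L/2}\,q^{L|P|}.
\end{equation}

\begin{example}
For $p=2$ we can take $Y$ to be the $9$-vertex triangulation of $\CP^2$ from \cite{KB}. Then $P$ has $512$ elements, $q=12$, and $C(L)$ has four terms.
\end{example}

\section{Diagonals on diagrams}\label{sec:diagonal}

This section is devoted to Proposition \ref{prop:nodiagonal}, which says that $M$ does not carry the structure that a space would give it. The underlying reason is that the first Steenrod power of $\xi$ is $\xi^p\neq 0$, so that $\xi$ does not come from stable cohomotopy. We argue directly with chain complexes, since this is the form that we need later.

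In this section and the next, everything is reduced modulo $p$ without change of notation. A \emph{diagram} is a functor from $P$ to vector spaces over $\F$.

\subsection{Homology of diagrams}

For a diagram $G$, let $K(G)$ be the chain complex with
\[
K(G)_j=\bigoplus_{\dim\sigma=j}G(\sigma),
\]
whose differential is the alternating sum of the maps to the faces. The value $G(*)$ plays no part in this. The functor $K$ is exact, and we write $\HH_j(G)$ for the homology of $K(G)$. If $G$ is a complex of diagrams, we use the same notation for the total complex and its homology. As $\Sigma$ is finite, there is then a convergent spectral sequence
\begin{equation}\label{eq:ss}
\HH_a(H_b(G))\Longrightarrow\HH_{a+b}(G).
\end{equation}

\begin{lemma}\label{lem:sphere}
For $1\leq r\leq p$, the homology $\HH_*(M^{\otimes r})$ is $\F$ in degree $2r$ and zero in all other degrees.
\end{lemma}

\begin{proof}
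We may ignore $*$. For a non-empty face $\tau$, let $I_\tau$ be the diagram which is $\F$ on the faces containing $\tau$ and zero elsewhere. If $\tau\neq\Sigma$, then $K(I_\tau)$ is contractible, by coning with a vertex outside $\tau$. Note also that $I_\tau\otimes I_{\tau'}=I_{\tau\cup\tau'}$.

The diagram of simplicial $j$-cochains is $C^j=\bigoplus_{\dim\tau=j}I_\tau$, and there is an exact sequence
\[
0\to\F\to C^0\to C^1\to M\to 0.
\]
Taking tensor powers, we obtain a resolution of $M^{\otimes r}$ with the constant diagram $\F$ in degree $2r$. Each other term is a sum of diagrams $I_\tau$ in which $\tau$ has at most $2r\leq 2p$ vertices, so these terms have no homology. Finally $K(\F)=C_*(\Sigma)$ has the homology of a point.
\end{proof}

\subsection{The Tate complex and the bar resolution}

For a vector space $W$, let $t$ be the cyclic permutation of the factors of $W^{\otimes p}$, and put
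\[
D_i=\begin{cases}1+t+\cdots+t^{p-1}&\text{if $i$ is odd,}\\ t-1&\text{if $i$ is even.}\end{cases}
\]
The \emph{Tate complex} $\widehat T(W)$ has $W^{\otimes p}$ in every degree $i\in\Z$, with differential $D_i$ from degree $i$ to degree $i-1$.

The map $z\mapsto[z^{\otimes p}]$ is a natural linear isomorphism $W\cong H_i(\widehat T(W))$ for every $i$. To see this, choose a basis of $W$. The $p$-th tensor powers of the basis vectors span a trivial representation of $\langle t\rangle$, and the other basis tensors span a free one, which contributes no homology. Moreover $(\sum\lambda_ee)^{\otimes p}$ differs from $\sum\lambda_ee^{\otimes p}$ by an invariant element of the free part.

Let $T(W)\subset\widehat T(W)$ be the subcomplex which is $W^{\otimes p}$ in positive degrees, $\ker(t-1)$ in degree $0$, and zero in negative degrees. We obtain a complex of diagrams $T=T(M)$ with $H_i(T)\cong M$ for all $i\geq 0$.

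The \emph{bar resolution} $B\to M$ is the complex of diagrams
\[
B_i(y)=\bigoplus_{x_0<\cdots<x_i\leq y}M(x_0).
\]
Its differential is the alternating sum of the maps which omit one $x_j$, where omitting $x_0$ also applies $M_{x_0x_1}$. Let $B_{\leq n}$ be the part in degrees at most $n$. A chain map $u\colon B_{\leq n}\to T$ is the same as a family of linear maps $u_s\colon M(x_0)\to T_i(x_i)$, one for each flag $s=(x_0<\cdots<x_i)$, such that for $i\geq 1$
\begin{equation}\label{eq:chainmap}
D_iu_s=u_{d_0s}M_{x_0x_1}+\sum_{j=1}^{i-1}(-1)^ju_{d_js}+(-1)^iM_{x_{i-1}x_i}^{\otimes p}u_{d_is}.
\end{equation}

\subsection{The obstruction}

\begin{proposition}\label{prop:nodiagonal}
Every chain map $u\colon B_{\leq n}\to T$ has $u_{(*)}=0$.
\end{proposition}

\begin{proof}
Both $B_0(*)$ and $T_0(*)$ are copies of $\F$. If $u_{(*)}\neq 0$, we may rescale $u$ so that $u_{(*)}(1)=1$.

Let $R$ be the diagram which is $\F$ at $*$ and at the simplices of $Y$, and zero elsewhere, with identity maps between its non-zero values. A map from $R$ to a diagram $G$ is the same as an element of $G(*)$, and $K(R)=C_*(Y)$. Let $\alpha\colon R\to B_0$ and $\beta\colon R\to T_0$ be the maps which correspond to $1$. Then $\beta=u\alpha$. We compute the class $\beta_*[Y]\in\HH_{2p}(T)$ in two ways.

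First we show that it is zero. Let $T''\subset T$ consist of $T_i$ for $i\geq n$ and $\im D_n$ in degree $n-1$, and let $T'=T/T''$. The homology of $T''$ is $M$ in each degree $\geq n$, and zero otherwise. By Lemma \ref{lem:sphere} and (\ref{eq:ss}), we have $\HH_j(T'')=0$ for $j<n+2=2p+1$. Hence $\HH_{2p}(T)\to\HH_{2p}(T')$ is injective.

As $T'$ vanishes in degrees $\geq n$, the composite $B_{\leq n}\to T\to T'$ extends by zero to a chain map on all of $B$. So the image of $\beta_*[Y]$ in $\HH_{2p}(T')$ comes from $\HH_{2p}(B)=\HH_{2p}(M)$. This group is zero by Lemma \ref{lem:sphere}. Therefore $\beta_*[Y]=0$.

Now we show that it is non-zero. Write $[Y]=\sum_\sigma\epsilon_\sigma\sigma$. The class is represented by the $t$-invariant cycle
\[
z=\sum_\sigma\epsilon_\sigma\,(\xi|_\sigma)^{\otimes p}\in K(M^{\otimes p})_{2p}.
\]
Define a functional on $K(M^{\otimes p})_{2p}$ by sending $m_1\otimes\cdots\otimes m_p\in M(\sigma)^{\otimes p}$ to $(m_1\smile\cdots\smile m_p)(\sigma)$. It vanishes on boundaries, because a cup product of cocycles is a cocycle. Its value on $z$ is $\langle\xi^p,[Y]\rangle=1$.

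By Lemma \ref{lem:sphere}, the inclusion $\F z\to K(M^{\otimes p})$ is therefore a $t$-equivariant quasi-isomorphism. Its cone is bounded and acyclic, and it remains acyclic when we form the periodic double complex with differentials $D_i$. So the inclusion induces an isomorphism from the homology of the periodic complex on $\F z$ to $\HH_*(\widehat T(M))$. All the $D_i$ vanish on $\F z$, so $z$ is non-zero in $\HH_{2p}(\widehat T(M))$. But this class is the image of $\beta_*[Y]$, which is a contradiction.
\end{proof}

\section{The lower bound}\label{sec:lower}

We now prove the main theorem.

\begin{theorem}\label{thm:lower}
There is $\varepsilon>0$, depending only on $p$, such that for all sufficiently large $L$, every model of $C(L)\otimes\F$ of weight $b$ and shift $k$ satisfies
\[
b^2(k+2p)^{2p-1}\geq N_L^{\varepsilon}.
\]
In particular, the family $C(L)\otimes\F$ is not geometric.
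\end{theorem}

Subsection \ref{subsec:decodings} defines maps into and out of $C=C(L)\otimes\F$ which depend on a choice of decoders. Subsection \ref{subsec:good} shows that if a model has small weight, then some choice sees only its local part. In Subsection \ref{subsec:proof} we use this choice to turn the diagonal of the model into a map which Proposition \ref{prop:nodiagonal} forbids.

\subsection{Decodings}\label{subsec:decodings}

\begin{definition}
A \emph{decoding} is a choice of $\iota_x\in[q]^L$ and $S_x\subset\{1,\ldots,L\}$ for every $x\in P$. We write $v_x$, $h_x$ and $\delta_x$ for the corresponding functionals of Lemma \ref{lem:decoders}.
\end{definition}

Fix a decoding. For a flag $s=(x_0<\cdots<x_i)$, let $c_s\in E_s$ be the tensor whose factor at $x$ is $c_{\iota_x}$ if $x\in s$ and $\iota_x$ otherwise. Then $\partial c_s=0$ and $\pi_jc_s=c_{d_js}$. So the maps
\[
U_s\colon M(x_0)\to C_i,\qquad U_s(m)=(s,m,c_s),
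\]
satisfy, for $i\geq 1$,
\begin{equation}\label{eq:U}
\partial U_s=U_{d_0s}M_{x_0x_1}+\sum_{j=1}^i(-1)^jU_{d_js}.
\end{equation}

The maps out of $C$ take more care. The \emph{position} of a basis vector $(s,m,e)$ is the pair $(s,e)$. More generally, we call any pair of a flag $s$ and a basis tensor $e\in E_s$ a position, of degree $i+|e|$.

In a position of degree $0$, exactly one of the factors $e_{x_0},\ldots,e_{x_i}$ lies in $E_0$, say $e_{x_j}$, and the others lie in $E_{-1}$. We define
\begin{equation}\label{eq:V}
V(s,e)=(-1)^{j+i(i-1)/2}\;v_{x_j}(e_{x_j})\prod_{l\neq j}h_{x_l}(e_{x_l})\prod_{x\notin s}\iota_x^*(e_x),
\end{equation}
and extend linearly in $e$. The essential feature of this formula is that a factor $v$ is always present.

\begin{lemma}\label{lem:cocycle}
For every position $(s,e)$ of degree $1$,
\[
\sum_{j=0}^i(-1)^jV(d_js,\pi_je)+(-1)^iV(s,\partial e)=0.
\]
\end{lemma}

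\begin{proof}
Exactly two of the factors $e_{x_0},\ldots,e_{x_i}$ lie in $E_0$, say those with indices $j<l$. Write $v_j,\delta_j,v_l,\delta_l$ for the values of the corresponding functionals on them. The remaining factors of $e$ contribute the same scalar to every term, and we omit it.

Put $\epsilon=(-1)^{j+l+(i-1)(i-2)/2}$. Only the faces $d_j$ and $d_l$ contribute to the sum, and together they give $\epsilon(v_j\delta_l-\delta_jv_l)$. The two terms of $\partial e$ have Koszul signs $(-1)^j$ and $(-1)^{l-1}$. Using $h\partial=v-\delta$, we find
\[
(-1)^iV(s,\partial e)=-\epsilon\bigl((v_j-\delta_j)v_l-v_j(v_l-\delta_l)\bigr)=-\epsilon(v_j\delta_l-\delta_jv_l).\qedhere
\]
\end{proof}

For $y\in P$ we define $V_y\colon C_0\to M(y)$ on basis vectors by
\[
V_y(s,m,e)=\begin{cases}V(s,e)\,M_{x_0y}\,m&\text{if }x_0\leq y,\\ 0&\text{otherwise.}\end{cases}
\]
Note that $V_*U_{(*)}(1)=1$. The \emph{first face} of a basis vector $(s,m,e)$ of degree $1$ is the position $(d_0s,\pi_0e)$, provided that $\pi_0e\neq 0$.

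\begin{lemma}\label{lem:leak}
Let $(s,m,e)$ be a basis vector of degree $1$. Then $V_y\partial(s,m,e)=0$, unless $V(d_0s,\pi_0e)\neq 0$ and $x_1\not\leq y$.
\end{lemma}

\begin{proof}
If $x_0\not\leq y$ then $x_1\not\leq y$, and $V_y$ kills every term of the boundary. If $x_1\leq y$, then $V_y\partial(s,m,e)$ is $M_{x_0y}m$ times the expression in Lemma \ref{lem:cocycle}. In the remaining case it is the same, except that the term of the first face is missing.
\end{proof}

\subsection{Good decodings}\label{subsec:good}

Fix a model $(X,A,k,f,g,\theta)$ of $C$ of weight $b$. We regard a relative chain as a chain of $X$ supported outside $A$, and we regard $g$ as a map on $C_*(X)$ which vanishes on $C_*(A)$.

\begin{definition}\label{def:reach}
Let $a$ be a basis vector of $C$, and let $X_a$ be the smallest subcomplex of $X$ containing the support of $f(a)$. The \emph{reach} $\cR(a)$ is the set consisting of the following positions of degree $0$:
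\begin{enumerate}
\item the positions of the basis vectors occurring in $g(\sigma)$, for $\sigma$ a $k$-simplex of $X_a$;
\item the first faces of the basis vectors occurring in $g(\sigma)$, for $\sigma$ a $(k+1)$-simplex of $X_a$;
\item if $a$ has degree $0$, the first faces of the basis vectors occurring in $\theta(a)$.
\end{enumerate}
\end{definition}

A simplex of dimension at most $k+n$ has at most $(k+2p)^n$ faces of dimension $k$, and the same bound holds in dimension $k+1$. Therefore
\begin{equation}\label{eq:reach}
|\cR(a)|\leq 3b^2(k+2p)^{2p-1}.
\end{equation}

\begin{definition}
A decoding is \emph{good} if the following holds for every flag $s$ and every basis vector $a$ which occurs in some $U_s(m)$. If $(s',e')\in\cR(a)$ and $V(s',e')\neq 0$, then the flags $s$ and $s'$ have an element in common.
\end{definition}

\begin{lemma}\label{lem:good}
A good decoding exists if
\begin{equation}\label{eq:small}
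3a_p\,(2L+2)^{2p}\,b^2(k+2p)^{2p-1}<2^{L/2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose the decoding uniformly at random. Fix a basis vector $a=(s,m,e)$ and a position $(s',e')\in\cR(a)$ with $s\cap s'=\emptyset$. We bound the probability that this pair violates the definition.

If $a$ occurs in the image of $U_s$, then $\iota_x=e_x$ for all $x\notin s$. If $V(s',e')\neq 0$, then $\iota_x=e'_x$ for all $x\notin s'$. As the flags are disjoint, these two conditions determine $\iota_x$ for every $x\in P$. So they hold with probability at most $q^{-L|P|}$.

By (\ref{eq:V}) we also need $v_x(e'_x)\neq 0$, where $x$ is the element of $s'$ with $e'_x\in E_0$. By Lemma \ref{lem:decoders}, once $\iota_x$ is given this happens for at most one of the $2^L$ choices of $S_x$. So the pair is a violation with probability at most $q^{-L|P|}2^{-L}$.

By (\ref{eq:rank}) and (\ref{eq:reach}), the expected number of violations is at most
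\[
a_p(2L+2)^{2p}2^{L/2}q^{L|P|}\cdot 3b^2(k+2p)^{2p-1}\cdot q^{-L|P|}2^{-L},
\]
which is less than $1$.
\end{proof}

For $y\in P$, put $\omega_y=V_y\,g\colon C_k(X)\to M(y)$, and extend it by zero to the other degrees.

\begin{lemma}\label{lem:local}
Suppose that the decoding is good. Let $s$ be a flag with last element $x$, let $y\geq x$, and let $Z$ be the smallest subcomplex of $X$ containing the support of $fU_s(m)$. Then on $C_*(Z)$ we have
\[
\omega_y\partial=0\qquad\text{and}\qquad\omega_y=M_{xy}\,\omega_x.
\]
Furthermore $\omega_*fU_{(*)}(1)=1$.
\end{lemma}

\begin{proof}
The complex $Z$ lies in the union of the $X_a$, for $a$ occurring in $U_s(m)$. Suppose that $(s',e')$ lies in the reach of such an $a$ and that $V(s',e')\neq 0$. Then $s'$ meets $s$, so the first element of $s'$ is $\leq x$.

For the positions in Definition \ref{def:reach}(1), this gives $\omega_y=M_{xy}\omega_x$ on $Z$. For the positions in (2), it excludes the exceptional case of Lemma \ref{lem:leak}, and so $\omega_y\partial=V_y\partial g=0$ on $Z$. For the positions in (3), with $s=(*)$, it gives $V_*\partial\theta U_{(*)}=0$ in the same way. As $C$ vanishes in negative degrees,
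\[
\omega_*fU_{(*)}(1)=V_*(\id+\partial\theta)U_{(*)}(1)=1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{subsec:proof}

We use Steenrod's equivariant diagonal \cite[Chapter VII]{SE}. Let $t$ permute the factors of $C_*(X)^{\otimes p}$ cyclically, with Koszul signs, and define $D_i$ as before. There are linear maps
\[
\Delta_j\colon C_*(X)\to C_*(X)^{\otimes p}
\]
of degree $j$, with $\Delta_j=0$ for $j<0$, which have the following properties.
\begin{enumerate}
\item[(D1)] For a simplex $\sigma$, the chain $\Delta_j(\sigma)$ involves only faces of $\sigma$.
\item[(D2)] We have $\partial\Delta_j-(-1)^j\Delta_j\partial=D_{j+1}\Delta_{j-1}$.
\item[(D3)] For each $k$ there is $\mu_k\in\F^\times$ with $\Delta_{(p-1)k}(\sigma)=\mu_k\,\sigma^{\otimes p}$ for every $k$-simplex $\sigma$.
\end{enumerate}
The first two come from the equivariant acyclic carrier theorem. In (D3), the chain is a multiple of $\sigma^{\otimes p}$ by (D1), and the coefficient is the unit which normalizes the zeroth Steenrod power to be the identity.

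\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that (\ref{eq:small}) holds, and fix a good decoding. Put $r=(p-1)k$. For a flag $s=(x_0<\cdots<x_i)$ define
\[
u'_s=\omega_{x_i}^{\otimes p}\,\Delta_{r-i}\,f\,U_s\colon M(x_0)\to M(x_i)^{\otimes p}.
\]
The chain $\Delta_{r-i}fU_s(m)$ has degree $pk$, and $\omega_{x_i}^{\otimes p}$ evaluates its component in $C_k(X)^{\otimes p}$. On this component the Koszul sign of $t$ is $(-1)^{k^2(p-1)}$, which is $1$ in $\F$. So $\omega_{x_i}^{\otimes p}$ commutes with $t$.

Let $i\geq 1$ and $c=fU_s(m)$. Apply (D2) to $c$ with $j=r-i+1$, and then apply $\omega_{x_i}^{\otimes p}$. By (D1) and Lemma \ref{lem:local}, the term $\partial\Delta_jc$ is killed. Either $r$ is even or $p=2$, so $D_{j+1}=D_i$ and $(-1)^r=1$ in $\F$. We obtain
\[
D_iu'_s(m)=(-1)^i\,\omega_{x_i}^{\otimes p}\,\Delta_{r-i+1}\,\partial c.
\]
The chain $\partial c$ differs from $f\partial U_s(m)$ by a chain in $A$. Such a chain contributes nothing, by (D1) and because $\omega_{x_i}$ vanishes on $A$. Now expand $\partial U_s$ using (\ref{eq:U}).

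The faces $d_0s,\ldots,d_{i-1}s$ have last element $x_i$, so they contribute the corresponding maps $u'$. For the face $d_is$, Lemma \ref{lem:local} and (D1) allow us to replace $\omega_{x_i}$ by $M_{x_{i-1}x_i}\omega_{x_{i-1}}$. It follows that the maps
\[
u_s=(-1)^{i(i+1)/2}\,u'_s
\]
satisfy (\ref{eq:chainmap}).

Next let $s=(x)$, and write $fU_s(m)=\sum_\sigma\lambda_\sigma\sigma$. By (D3),
\[
u_s(m)=\mu_k\sum_\sigma\lambda_\sigma\,\omega_x(\sigma)^{\otimes p}.
\]
This is $t$-invariant, so it lies in $T_0(x)$. We have therefore constructed a chain map $u\colon B_{\leq n}\to T$. For $x=*$ we have $M(*)=\F$ and $\omega_*(\sigma)^p=\omega_*(\sigma)$. So Lemma \ref{lem:local} gives
\[
u_{(*)}(1)=\mu_k\,\omega_*fU_{(*)}(1)=\mu_k\neq 0,
\]
contrary to Proposition \ref{prop:nodiagonal}.

Thus (\ref{eq:small}) fails for every model, that is,
\[
b^2(k+2p)^{2p-1}\geq\frac{2^{L/2}}{3a_p(2L+2)^{2p}}.
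\]
By (\ref{eq:rank}), the right-hand side exceeds $N_L^\varepsilon$ for large $L$ if we take $\varepsilon=1/(4|P|\log_2q)$.

Finally, suppose that there were models with bounded weights and vertex degrees. Their dimensions would then be bounded. We may assume $k\leq\dim X$, since otherwise $f=0$ and we can replace $X$ by a point and $k$ by $0$. So $b$ and $k$ would both be bounded, which is impossible.
\end{proof}

\begin{corollary}
Fix $b$. For large $L$, the complex $C(L)\otimes\F$ is not a window of the handle chain complex of any manifold, of any dimension, with a handle decomposition of complexity at most $b$.
\end{corollary}

\begin{proof}
Such a manifold has dimension at most $b$, and its handle differential has weight at most $b$. By Example \ref{ex:handles} and Lemma \ref{lem:window}, the window has a model of weight at most $2b$ and shift at most $b$.
\end{proof}

\begin{remark}
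The inequality in Theorem \ref{thm:lower} assumes no bound on the size of $X$, on its vertex degrees, or on the rows of $f$, $g$ and $\theta$. It rules out polylogarithmic weight and dimension just as well as bounded ones. Adding zero terms to $C(L)$ gives examples with any number of terms $m\geq 2p$. We have made no attempt to optimize $\varepsilon$, and we do not know whether the particular complexes of \cite{DLV} are geometric.
\end{remark}

\section{Short complexes}\label{sec:short}

In this section we show that the number of terms in Theorem \ref{thm:lower} is the least possible.

\begin{theorem}\label{thm:short}
For every $w$ there is $b=b(p,w)$ with the following property. Let $C$ be a $w$-sparse integer complex with at most $2p-1$ terms. Then there is a finite simplicial pair $(X,A)$, with vertex degrees at most $b$ and $\dim A\leq 2p-2$, and a chain homotopy equivalence
\[
C\otimes\F\simeq C_{*+2p}(X,A;\F)
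\]
in which both maps and both homotopies have at most $b$ non-zero entries in each row and column.
\end{theorem}

Since $\dim A\leq 2p-2$, the relative and absolute chain groups agree in degrees $\geq 2p-1$. So the same maps also give a model of $C\otimes\F$ on $X$ itself.

\subsection{Spherical classes}

Put $k=2p$. By Serre \cite{Ser}, the stable homotopy groups of spheres $\pi_i^s$ are finite for $i>0$, and have order prime to $p$ for $0<i<2p-3$. So the integer
\[
\lambda=\prod_{0<i<2p-3}|\pi_i^s|
\]
is prime to $p$. For $p=2$ it is $1$.

\begin{lemma}\label{lem:hurewicz}
Let $W$ be a $(k-1)$-connected finite complex and let $j\leq 2p-3$. Then $\lambda H_{k+j}(W;\Z)$ lies in the image of the Hurewicz map.
\end{lemma}

\begin{proof}
Consider the Atiyah-Hirzebruch spectral sequence for the stable homotopy of $W$. The differential $d^r$ on a class in $H_{k+j}(W;\Z)$ takes values in a subquotient of $\widetilde H_{k+j-r}(W;\pi^s_{r-1})$. This group is zero if $r>j$, and it is killed by $|\pi^s_{r-1}|$ if $2\leq r\leq j$. Hence $\lambda$ times any class is a permanent cycle, and so it is stably spherical. As $k+j\leq 2k-1$, it is spherical by the Freudenthal suspension theorem.
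\end{proof}

\subsection{The construction}

We attach one cell for each basis vector of $C$, using only the cells which lie below it. To avoid a basepoint of large degree, we work relative to an order complex.

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $Q$ be the basis of $C$, with the partial order generated by $y<x$ whenever $y$ occurs in $\partial x$. Each element of $Q$ has at most $1+w+\cdots+w^{2p-2}$ elements below it, and the same bound holds for the elements above it. Let $A$ be the order complex of $Q$, with each simplex labelled by its largest vertex. Then $\dim A\leq 2p-2$, and each $A_{\leq x}$ is a cone.

By induction on the degree $|x|$ we construct labelled complexes $X_{\leq x}\supset A_{\leq x}$ and integral chains $f(x)\in C_{k+|x|}(X_{\leq x},A_{\leq x};\Z)$. Write
\[
X_{<x}=\bigcup_{y<x}X_{\leq y},\qquad W_x=X_{<x}\cup A_{\leq x}.
\]
We require the following.
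\begin{enumerate}
\item Up to homotopy equivalence relative to $W_x$, the complex $X_{\leq x}$ is obtained from $W_x$ by attaching one cell of dimension $k+|x|$.
\item The chain $f(x)$ generates $H_{k+|x|}(X_{\leq x},W_x;\Z)$.
\item We have $\partial f(x)=\lambda f(\partial x)$.
\end{enumerate}

Suppose that this has been done for all $y<x$. By (1), the complex $W_x$ is built from the cone $A_{\leq x}$ by attaching cells of dimension at least $k$, so it is $(k-1)$-connected. By (3), the chain $f(\partial x)$ is a relative cycle, and it defines a class in
\[
H_{k+|x|-1}(W_x,A_{\leq x};\Z)\cong\widetilde H_{k+|x|-1}(W_x;\Z).
\]
We have $|x|-1\leq 2p-3$. By Lemma \ref{lem:hurewicz} and simplicial approximation, $\lambda$ times this class is represented by a simplicial map $\varphi$ from a triangulated sphere to $W_x$. If $|x|=0$ we take $\varphi$ to be constant.

Let $X_{\leq x}$ be the simplicial mapping cone of $\varphi$, as in \cite[\textsection 2.C]{Hat}, and give the new simplices the label $x$. Each of them contains a new vertex, so the cones for different $x$ fit together into a simplicial complex. This gives (1).

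A generator of $H_{k+|x|}(X_{\leq x},W_x;\Z)$ is sent by the connecting map to the class of $\lambda f(\partial x)$. So after adding a chain in $W_x$ to a representative, we obtain $f(x)$ satisfying (2) and (3).

The choices can be made uniformly. Suppose that, for $|y|<j$, the number of simplices of $X_{\leq y}$ and the coefficients of $f(y)$ are bounded in terms of $p$ and $w$. Then for $|x|=j$ the triple $(W_x,A_{\leq x},f(\partial x))$ belongs to one of finitely many isomorphism classes, and this finite list depends only on $p$ and $w$. We fix one choice of $\varphi$ and $f(x)$ for each class, and the bounds then hold in degree $j$ as well.

Let $X=\bigcup_xX_{\leq x}$. A simplex which contains a vertex with label $x$ has label $\geq x$. There are boundedly many such labels, and each is carried by boundedly many simplices. So the vertex degrees of $X$ are bounded.

Finally, reduce modulo $p$. By (3), the assignment $x\mapsto\lambda^{-|x|}f(x)$ is a filtered chain map $C\otimes\F\to C_{*+k}(X,A;\F)$. By (1) and (2), it is a homology isomorphism on every piece. Lemma \ref{lem:filtered} provides a filtered inverse and filtered homotopies. Each label is comparable to boundedly many others and is carried by boundedly many basis vectors. So every filtered map has boundedly many non-zero entries in each row and column.
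\end{proof}

\begin{remark}
For a complex with $2p$ terms, the last step of the induction meets $\pi^s_{2p-3}$, which has $p$-torsion. The construction still goes through with a larger $k$ and $\lambda$, but now $p$ divides $\lambda$, and the differential is lost on reduction modulo $p$. Theorem \ref{thm:lower} shows that no other construction can avoid this difficulty.
\end{remark}

\end{document}
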